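\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{propx}[thmx]{Proposition}
\newtheorem{quex}[thmx]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\V}{\mathfrak{V}}

\begin{document}

\title[Quasi-isometric embeddability is complete]{Quasi-isometric embeddability of groups is a complete $K_\sigma$ quasi-order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20F65, 03E15; Secondary 20F16, 20F69}
\keywords{Quasi-isometric embeddings, Borel reducibility, marked groups, solvable groups, geometric dimension}

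\begin{abstract}
For finitely generated groups, write $G\preceq H$ if $G$ embeds quasi-isometrically into $H$. We prove that $\preceq$ is a complete $K_\sigma$ quasi-order, which determines its Borel complexity. Completeness already holds on each of the following classes of $3$-generated groups:
\begin{enumerate}
\item solvable (locally finite)-by-cyclic groups of derived length at most four;
\item groups of geometric dimension at most two.
\end{enumerate}
It follows that mutual quasi-isometric embeddability is a complete $K_\sigma$ equivalence relation, and that every partial order of cardinality at most $\aleph_1$ is realized by $\preceq$ in either class.

The main step is a construction of bi-Lipschitz embeddings of groups into their own quotients, with image avoiding an arbitrary collection of additional relators.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

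\section{Introduction}

Let $\calG_k$ be the compact space of groups marked by $k$ generators, and let $\calG$ be the disjoint union of these spaces. For $G,H\in\calG$, write $G\preceq H$ if there is a quasi-isometric embedding $G\to H$. A quasi-order $R$ on a Polish space $Z$ is $K_\sigma$ if it is a countable union of compact subsets of $Z\times Z$. It is a \emph{complete} $K_\sigma$ quasi-order if, moreover, every $K_\sigma$ quasi-order is the pullback of $R$ under a Borel map. A compactness argument shows that $\preceq$ is $K_\sigma$, see Lemma~\ref{lem:Ksigma}. Our main theorem says that this is the only restriction on $\preceq$.

\begin{thmx}\label{thm:main}
Quasi-isometric embeddability is a complete $K_\sigma$ quasi-order. More precisely, for every $K_\sigma$ quasi-order $R$ on a Polish space $Z$ there is a Borel map $Z\to\calG_3$, $z\mapsto G(z)$, such that
\[ z\mathrel{R}z' \iff G(z)\preceq G(z'). \]
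The groups $G(z)$ can be taken in either one of the following classes:
\begin{enumerate}
\item solvable (locally finite)-by-cyclic groups of derived length at most four;
\item groups of geometric dimension at most two.
\end{enumerate}
\end{thmx}

The algebraic version of the problem was solved by Williams~\cite{Wil14}: embeddability as a subgroup is a universal countable Borel quasi-order on $\calG$. On the geometric side, Thomas~\cite{Tho08} proved that quasi-isometry is a non-smooth $K_\sigma$ equivalence relation and conjectured that it is complete. Theorem~\ref{thm:main} is the counterpart of that conjecture for embeddings; we make no claim about the quasi-isometry relation itself. For $\preceq$, work of Hume~\cite{Hum17} gives continuum many classes under mutual embeddability, and Tucker-Drob~\cite{TD26} recently proved that there is no largest class. Both results hold for coarse embeddings as well. To our knowledge, the complexity of $\preceq$ was not known.

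Those two results provide obstructions to embeddings. Theorem~\ref{thm:main} also requires many embeddings, and most of them cannot be homomorphisms, since a countable group has only countably many finitely generated subgroups.

The proof starts from a standard complete quasi-order, due to Louveau and Rosendal. Put $\Omega=\prod_{n\geq1}\{0,1,\dots,n\}$.

\begin{thmx}[{\cite{LR05,Ros05}, see Theorem~\ref{thm:order-body}}]\label{thm:order}
For every $K_\sigma$ quasi-order $R$ on a Polish space $Z$ there is a Borel map $x\colon Z\to\Omega$ such that $z\mathrel{R}z'$ if and only if $\sup_n\bigl(x_n(z')-x_n(z)\bigr)<\infty$.
\end{thmx}

As in Bowditch's construction~\cite{Bow98}, we record a sequence in the lengths of relators, which are visible only up to a multiplicative constant. To lay out the relators we use a \emph{scaled base}. This is a $2$-generated group $Q$ with an endomorphism that stretches distances by about three, and with large, suitably independent finite subsets at every scale (Definition~\ref{def:base}).

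\begin{propx}[Propositions~\ref{prop:lamplighter} and~\ref{prop:free}]\label{prop:bases}
The lamplighter group $(\Z/4)\wr\Z$ and the free group of rank two are scaled bases.
\end{propx}

Fix a scaled base $Q$ and a variety of groups $\V$ that contains a non-abelian group. A \emph{pattern} is a sequence of finite graphs $\Theta_n$ together with rapidly increasing integers $m_n$. Given a pattern and a sequence $x$ of natural numbers, Section~\ref{sec:groups} defines a $3$-generated group
\[ G_x=N_x\rtimes Q,\qquad N_x\in\V. \]
The group $N_x$ has one generator, called a lamp, for each element of $Q$. Its relators create a copy of $\Theta_n$ in $G_x$ at each scale $3^jm_n$ with $j\geq x_n$. The second ingredient identifies these groups.

\begin{propx}[Lemma~\ref{lem:local} and Proposition~\ref{prop:classes-body}]\label{prop:classes}
The map $\Omega\to\calG_3$, $x\mapsto G_x$, is continuous.
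\begin{enumerate}
\item If $Q=(\Z/4)\wr\Z$ and $\V$ is the variety of groups of nilpotency class at most two and exponent dividing four, then $G_x$ is (locally finite)-by-cyclic and solvable of derived length at most four.
\item If $Q$ is free and $\V$ is the variety of all groups, then $G_x$ has geometric dimension at most two.
\end{enumerate}
\end{propx}

The third ingredient supplies the embeddings. Its hypothesis is one-sided, so it applies in particular when $y\leq x$, in which case $G_y$ is a quotient of $G_x$.

\begin{thmx}[Theorem~\ref{thm:embed-body}]\label{thm:embed}
For every pattern, if $\sup_n(y_n-x_n)<\infty$, then there is a bi-Lipschitz embedding $G_x\to G_y$.
\end{thmx}

Here one stretches the base, and then displaces some of its points by a bounded amount according to a $2$-coloring. The coloring keeps the relators of $G_x$ intact and breaks up all the others. Maps between wreath products defined lamp by lamp go back to Dyubina~\cite{Dyu00}, and groups with interacting lamps are studied by Genevois and Tessera~\cite{GT24}. Imposing relations among commutators of lamps goes back to Hall~\cite{Hal54}.

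The last ingredient is the converse, for a well-chosen pattern.

\begin{thmx}[Theorem~\ref{thm:obstruct-body}]\label{thm:obstruct}
There is a pattern such that, for all $x,y\in\Omega$, if $G_x\preceq G_y$ then $\sup_n(y_n-x_n)<\infty$.
\end{thmx}

The graphs are found by counting subgraphs of a dense graph of large girth. This is Matou\v{s}ek's argument for embeddings into normed spaces~\cite{Mat96}. A related count of graphs of large girth is used for groups in~\cite{TD26}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The relation $\preceq$ is $K_\sigma$ by Lemma~\ref{lem:Ksigma}. Choose $Q$ and $\V$ as in either item of Proposition~\ref{prop:classes}, using Proposition~\ref{prop:bases}, and take the pattern given by Theorem~\ref{thm:obstruct}. By Theorems~\ref{thm:embed} and~\ref{thm:obstruct},
\[ G_x\preceq G_y\iff \sup_n(y_n-x_n)<\infty\qquad(x,y\in\Omega). \]
Given $R$, let $z\mapsto x(z)$ be the map of Theorem~\ref{thm:order} and put $G(z)=G_{x(z)}$. By Proposition~\ref{prop:classes}, this map is Borel and takes values in the required class.
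\end{proof}

\subsection*{Consequences}
Applying Theorem~\ref{thm:main} to equivalence relations gives the first assertion below. The second follows from the theorem of Kechris and Louveau~\cite{KL97} that the $K_\sigma$ relation $E_1$ is not Borel reducible to any orbit equivalence relation of a Borel action of a Polish group.

\begin{corx}
Mutual quasi-isometric embeddability of finitely generated groups is a complete $K_\sigma$ equivalence relation. In particular, it is not Borel reducible to the orbit equivalence relation of any Borel action of a Polish group.
\end{corx}

The order of the real line and inclusion modulo finite sets on $\mathcal P(\N)$ are $K_\sigma$. By Parovi\v{c}enko's theorem~\cite{Par63}, the latter contains every partial order of cardinality at most $\aleph_1$. Since $G_x\preceq G_0$ for every $x\in\Omega$, we obtain the following.

\begin{corx}
Each class in Theorem~\ref{thm:main} contains a group $G$ such that the groups $H\preceq G$ in that class, ordered by $\preceq$, contain copies of $(\mathbb R,\leq)$, of $\mathcal P(\N)/\mathrm{Fin}$, and of every partial order of cardinality at most $\aleph_1$.
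\end{corx}

\subsection*{Two questions}
There are only countably many finitely generated metabelian groups~\cite{Hal54}, so one value of the derived length remains undecided.

\begin{quex}
Is $\preceq$ complete on finitely generated solvable groups of derived length three?
\end{quex}

Our construction uses the exponential growth of the base to fit a large graph into a small ball.

\begin{quex}
Is $\preceq$ complete on groups of subexponential growth?
\end{quex}

\subsection*{Organization}
Section~\ref{sec:bases} introduces scaled bases and proves Proposition~\ref{prop:bases}. Section~\ref{sec:groups} defines the groups $G_x$ and proves Proposition~\ref{prop:classes}. Theorems~\ref{thm:embed} and~\ref{thm:obstruct} are proved in Sections~\ref{sec:embed} and~\ref{sec:obstruct}. Section~\ref{sec:orders} contains the two descriptive set-theoretic facts, with their short proofs.

\section{Scaled bases in lamplighter and free groups}\label{sec:bases}

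\subsection{The definition}
All word metrics are left-invariant, and $|g|$ denotes word length. A sequence $(m_n)_{n\geq1}$ is \emph{admissible} if its terms are positive multiples of $3$ and $m_{n+1}\geq 3^nm_n$. In particular $m_n\geq 3n$. The set of finite binary words is denoted by $\{0,1\}^*$.

\begin{definition}\label{def:base}
A \emph{scaled base} consists of the following data:
\begin{itemize}
\item a group $Q$ with two marked generators;
\item an endomorphism $\varphi$ with $|g|\leq|\varphi(g)|\leq3|g|$ for all $g\in Q$;
\item an element $c$ with $|c|\leq2$, and a homomorphism $\chi\colon Q\to\Z/3$ with $\chi\circ\varphi=0$ and $\chi(c)=1$;
\item for each admissible sequence, elements $b_{n,j}\in\ker\chi$ for $n\geq1$ and $1\leq j<2^{m_n/3}$, where $b_{n,j}$ depends only on $n$, $m_n$ and $j$.
\end{itemize}
For $\varepsilon\in\{0,1\}$ and $w=w_1\cdots w_l\in\{0,1\}^*$, put
\[ \psi_\varepsilon(g)=c^\varepsilon\varphi(g)c^{-\varepsilon},\qquad
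b_{n,w,j}=\psi_{w_1}\circ\cdots\circ\psi_{w_l}(b_{n,j}). \]
Let $H$ be the subgroup generated by all the $b_{n,w,j}$, and let $H_n$ be the subgroup generated by those with first index less than $n$. A \emph{difference of type $(n,w)$} is an element $b_{n,w,i}^{-1}b_{n,w,j}$ with $i\neq j$. We require the following for every admissible sequence.
\begin{enumerate}
\item[(B1)] Each difference is non-trivial and determines $(n,w,i,j)$.
\item[(B2)] If a difference of type $(n,w)$ lies in $\psi_\varepsilon(Q)$, then $w$ begins with $\varepsilon$.
\item[(B3)] For every set $I$ of pairs $(n,w)$ there is a homomorphism $\eta\colon H\to\Z/2$ that sends $b_{n,w,j}$ to $j \bmod 2$ if $(n,w)\in I$, and to $0$ otherwise.
\item[(B4)] If $\delta$ is a difference of type $(n,w)$ and $k,k'\in H_n$, then $|k\delta k'|>3^{|w|}m_n$. If $w$ consists of zeros, then $|b_{n,w,j}|\leq16\cdot3^{|w|}m_n$.
\end{enumerate}
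\end{definition}

Note that $\varphi$, $\psi_0$ and $\psi_1$ are injective, and that $H\leq\ker\chi$.

\subsection{The lamplighter group}

\begin{proposition}\label{prop:lamplighter}
The group $Q=(\Z/4)\wr\Z$ is a scaled base.
\end{proposition}

\begin{proof}
Let $a$ generate $\Z/4$, let $\tau$ generate $\Z$, and put $a_i=\tau^ia\tau^{-i}$. We regard $A=\bigoplus_i\langle a_i\rangle$ as the group of finitely supported functions $\Z\to\Z/4$. Define $\varphi(a)=a$ and $\varphi(\tau)=\tau^3$. The length of an element of $Q$ is the sum of the lengths of its entries plus the length of a shortest path in $\Z$ from $0$, through its support, to its image in $\Z$. The map $\varphi$ preserves the first term and triples the second. Let $c=\tau$, and let $\chi$ be the exponent sum of $\tau$ modulo $3$. Also put $\psi_2(g)=\tau^2\varphi(g)\tau^{-2}$, so that $\psi_\varepsilon(a_i)=a_{3i+\varepsilon}$ for $\varepsilon=0,1,2$.

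Let $u_{n,j}\in A$ be supported in $[m_n,2m_n)$, with entries the $m_n/3$ binary digits of $j$ followed by the $2m_n/3$ binary digits of $j^2$. In both cases the least significant digit comes first. Put $b_{n,j}=\psi_2(u_{n,j})$.

Then $b_{n,w,j}$ carries the same list of entries on a set $J_{n,w}$ of positive integers. This set consists of the integers whose ternary expansion, read from the least significant digit, is $w$, then $2$, then the expansion of an element of $[m_n,2m_n)$. The sets $J_{n,w}$ are pairwise disjoint, and
\[ J_{n,w}\subseteq[\,3\cdot3^{|w|}m_n,\ 6\cdot3^{|w|}m_n\,]. \]

The difference $b_{n,w,i}^{-1}b_{n,w,j}$ is non-zero and supported in $J_{n,w}$, so it determines $(n,w)$. Its entries lie in $\{-1,0,1\}$, and these values are distinct in $\Z/4$. Hence it determines $j-i\neq0$ and $j^2-i^2$, and therefore $i$ and $j$. This proves (B1). An element of $A\cap\psi_\varepsilon(Q)$ is supported on integers congruent to $\varepsilon$ modulo $3$, which gives (B2). For (B3), add up modulo $2$ the entries at the points $\min J_{n,w}$ with $(n,w)\in I$.

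Elements of $H_n$ vanish on $J_{n,w}$. So $k\delta k'$ has a non-zero entry in $J_{n,w}$, which gives the lower bound in (B4). Finally, $|b_{n,w,j}|\leq m_n+12\cdot3^{|w|}m_n$.
\end{proof}

\subsection{The free group}

\begin{proposition}\label{prop:free}
The free group $Q=\langle p,q\rangle$ is a scaled base in which the elements $b_{n,w,j}$ form a free basis of $H$.
\end{proposition}

\begin{proof}
Let $\varphi(p)=p^3$, $\varphi(q)=q^3$ and $c=pq$, and let $\chi$ be the exponent sum of $p$ modulo $3$. Put $c_0=1$, $c_1=pq$, $c_2=qp$ and $\psi_i(g)=c_i\varphi(g)c_i^{-1}$ for $i=0,1,2$.

We first show that if $g_1,\dots,g_l$ are non-trivial and consecutive terms of $i_1,\dots,i_l\in\{0,1,2\}$ are distinct, then
\begin{equation}\label{eq:syllable}
|\psi_{i_1}(g_1)\cdots\psi_{i_l}(g_l)|-1\geq3(|g_r|-1)\qquad\text{for every } r.
\end{equation}
Write the product as
\[ c_{i_1}\,\varphi(g_1)\,(c_{i_1}^{-1}c_{i_2})\,\varphi(g_2)\cdots\varphi(g_l)\,c_{i_l}^{-1}, \]
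and consider syllables in $\langle p\rangle*\langle q\rangle$. Each connecting word is $pq$, $qp$, $q^{-1}p^{-1}qp$ or the inverse of one of these, except that the two outer words may be empty. Thus a non-empty connecting word has at least two syllables, all with exponent $\pm1$. The exponents in $\varphi(g_r)$ are non-zero multiples of $3$. When adjacent powers of the same generator are merged, $\varphi(g_r)$ absorbs at most one letter at each end, so no exponent becomes zero. The resulting word is reduced and has length at least $3|g_r|-2$. This proves~\eqref{eq:syllable}.

There are $2^{m_n-n-1}\geq2^{m_n/3}$ positive words of length $m_n$ that begin with $p^nq$. Let $\sigma_{n,j}$ be the $j$-th one in lexicographic order, let $\bar\sigma_{n,j}$ be its reversal, and put
\[ u_{n,j}=\sigma_{n,j}\,p^{2m_n}\,\bar\sigma_{n,j},\qquad b_{n,j}=\psi_2(u_{n,j}). \]
The $u_{n,j}$ are positive palindromes. If $(n,j)\neq(n',j')$, then a common prefix or suffix of $u_{n,j}$ and $u_{n',j'}$ has length less than $\min\{m_n,m_{n'}\}$. So in a reduced word in the symbols $u_{n,j}$, the middle part of every factor survives cancellation. In particular, such a word has length at least $2m_n$ in $Q$ if it involves $u_{n,j}$.

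We claim that a reduced word in the symbols $b_{n,w,j}$ has length at least
\begin{equation}\label{eq:length}
1+3^{|w|+1}(2m_n-1)
\end{equation}
in $Q$, for every symbol $b_{n,w,j}$ that it involves. We use induction on the largest $|w|$ that occurs. Split the word into maximal runs according to the first digit of $w2$. A run with digit $2$ is the image under $\psi_2$ of a non-empty reduced word in the $u_{n,j}$. A run with digit $\varepsilon\in\{0,1\}$ is the image under $\psi_\varepsilon$ of a non-empty reduced word to which the induction hypothesis applies. All these words are non-trivial in $Q$, and the claim follows from~\eqref{eq:syllable}.

Hence the $b_{n,w,j}$ form a free basis of $H$, which gives (B1) and (B3). The reduced form of $k\delta k'$ involves a basis element of type $(n,w)$, so~\eqref{eq:length} gives the lower bound in (B4). If $w$ consists of zeros, then $|b_{n,w,j}|\leq3^{|w|}(12m_n+4)$. Finally, the subgroups $\psi_0(Q),\psi_1(Q),\psi_2(Q)$ intersect pairwise trivially by~\eqref{eq:syllable}, which gives (B2).
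\end{proof}

\section{Groups of lamps with relators along graphs}\label{sec:groups}

From now on, $Q$ is a scaled base and $\V$ is a variety containing a non-abelian group.

\subsection{The groups $G_x$}
A \emph{pattern} consists of an admissible sequence $(m_n)$ and finite simple graphs $\Theta_n$, not necessarily connected. The edges of $\Theta_n$ are oriented and numbered $e_1,\dots,e_{r_n}$, and we require $2r_n<2^{m_n/3}$.

A \emph{block} is a triple $(g,n,w)$ with $g\in Q$, $n\geq1$ and $w\in\{0,1\}^*$. We call $n$ its \emph{index}. Its \emph{sites} are the elements $gb_{n,w,j}$ for $1\leq j\leq2r_n$, and its \emph{$i$-th pair} consists of the sites with $j=2i-1$ and $j=2i$. By (B1), the sites of a block are distinct, and two distinct blocks have at most one site in common.

Take a symbol $t_g$, the \emph{lamp at $g$}, for each $g\in Q$. The block $(g,n,w)$ labels the edge $e_i$ of $\Theta_n$ by the commutator
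\[ \bigl[\,t_{gb_{n,w,2i-1}},\ t_{gb_{n,w,2i}}\,\bigr]. \]
The \emph{relators of the block} are the labels of the closed edge paths in $\Theta_n$.

\begin{definition}
Let $x=(x_n)_{n\geq1}$ be a sequence in $\N\cup\{\infty\}$. A block $(g,n,w)$ is \emph{$x$-active} if $|w|\geq x_n$. Let $N_x$ be the quotient of the free group of $\V$ on the lamps by the relators of all $x$-active blocks. The group $Q$ acts on $N_x$ by $g\cdot t_{g'}=t_{gg'}$. We put $G_x=N_x\rtimes Q$, marked by the two generators of $Q$ and the lamp $t=t_1$.
\end{definition}

Since $t_g=gtg^{-1}$, the distance in $G_x$ between $\nu g$ and $\nu'g'$, where $\nu,\nu'\in N_x$ and $g,g'\in Q$, is
\begin{equation}\label{eq:distance}
d(\nu g,\nu'g')=\min\Bigl\{\,l+\sum_{i=0}^{l}d_Q(g_i,g_{i+1})\Bigr\}.
\end{equation}
The minimum is over all expressions $\nu^{-1}\nu'=t_{g_1}^{\pm1}\cdots t_{g_l}^{\pm1}$, with $g_0=g$ and $g_{l+1}=g'$.

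\begin{remark}\label{rem:pairs}
Suppose that an assignment of elements of a group in $\V$ to the lamps sends at least one lamp from each pair of a block to $1$. Then it kills all the edge labels of that block, and hence all its relators. This is the reason for labeling edges by commutators.
\end{remark}

\subsection{Balls in $G_x$}
Given a sequence $y$, let $y^{<n}$ be obtained by replacing $y_l$ with $\infty$ for all $l\geq n$. The marked group $G_{y^{<n}}$ depends only on $y_l$, $m_l$ and $\Theta_l$ for $l<n$.

\begin{lemma}\label{lem:local}
Suppose that $\rho\leq3^{y_l}m_l$ for all $l\geq n$. Then the kernel of the natural map $\pi\colon G_{y^{<n}}\to G_y$ contains no non-trivial element of length at most $\rho$. Consequently, $\pi$ restricts to an isometry between the balls of radius $\rho/4$ about $1$, and the map $\Omega\to\calG_3$, $y\mapsto G_y$, is continuous.
\end{lemma}

\begin{proof}
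Let $D$ be the ball of radius $\rho/2$ about $1$ in $Q$. We claim that sending $t_g$ to $t_g$ for $g\in DH_n$, and all other lamps to $1$, defines a homomorphism $N_y\to N_{y^{<n}}$.

The sites of a block of index less than $n$ lie in one left coset of $H_n$. So either all or none of them lie in $DH_n$, and in both cases the relators of an active block are respected. Now let $(g,l,w)$ be $y$-active with $l\geq n$. Suppose that two of its sites are $fk$ and $f'k'$, with $f,f'\in D$ and $k,k'\in H_n\leq H_l$. Then $f^{-1}f'=k\delta k'^{-1}$ for a difference $\delta$ of type $(l,w)$. By (B4) this element has length greater than $3^{y_l}m_l\geq\rho$, which is impossible. So the block has at most one site in $DH_n$, and Remark~\ref{rem:pairs} proves the claim.

An element of $\ker\pi$ of length at most $\rho$ lies in $N_{y^{<n}}$. By~\eqref{eq:distance}, it is a word in the lamps at points of $D$. It is therefore fixed by the composition $N_{y^{<n}}\to N_y\to N_{y^{<n}}$, and so it is trivial.

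The map $\pi$ sends each ball about $1$ onto the corresponding ball. Let $\gamma,\gamma'$ have length at most $\rho/4$, and let $\gamma''$ be a shortest lift of $\pi(\gamma^{-1}\gamma')$. Then $\gamma^{-1}\gamma'\gamma''^{-1}$ lies in $\ker\pi$ and has length at most $\rho$. So it is trivial, and $d(\gamma,\gamma')=d(\pi\gamma,\pi\gamma')$.

Taking $\rho=m_n$ shows that the relations of length at most $m_n$ in $G_y$ depend only on $y_1,\dots,y_{n-1}$. This gives continuity.
\end{proof}

\subsection{Solvability and geometric dimension}

\begin{proposition}\label{prop:classes-body}
Fix a pattern and a sequence $x$.
\begin{enumerate}
\item Let $Q$ be the base of Proposition~\ref{prop:lamplighter}, and let $\V$ be the variety of groups of class at most two and exponent dividing four. Then $G_x$ is (locally finite)-by-cyclic and solvable of derived length at most four.
\item Let $Q$ be the base of Proposition~\ref{prop:free}, and let $\V$ be the variety of all groups. Then $G_x$ has an aspherical presentation $2$-complex.
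\end{enumerate}
\end{proposition}

\begin{proof}
(1) This variety is allowed, since it contains the dihedral group of order eight. Both $N_x$ and $Q$ are metabelian. The kernel of $G_x\to Q\to\Z$ is an extension of one locally finite group by another, so it is locally finite.

(2) We use the fact that a graph of aspherical complexes with $\pi_1$-injective edge maps is aspherical \cite[Theorem~1B.11]{Hat02}. Choose a spanning forest of each $\Theta_n$. The relators of a block are consequences of the labels of the fundamental cycles. Let $P_n$ be the presentation complex on $2r_n$ lamps with these labels as relators.

Consider the complex $Y_n$ with one vertex, one loop for each edge of $\Theta_n$, and one $2$-cell for each fundamental cycle. It collapses onto the rose on the edges of the forest. Each loop $e_i$ is non-trivial in this rose, as it is represented by the path in the forest between the endpoints of $e_i$. The complex $P_n$ is homotopy equivalent to $Y_n$ with a one-holed torus attached along each loop $e_i$. Hence $P_n$ is aspherical.

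Let $P$ be the presentation complex of $N_x$ obtained from the rose on all lamps by attaching the $2$-cells of a copy of $P_n$ for each active block of index $n$. The incidence graph between blocks and sites is a forest. Indeed, a cycle in it would give a product of differences equal to $1$. A cancellation between consecutive differences would force the corresponding blocks to coincide. So this product would be a non-empty reduced word in the free basis of $H$, which is impossible.

Thus any finite set of blocks can be ordered so that each block shares at most one site with the union of the earlier ones. Every lamp has infinite order in every subcomplex that contains it, since all relators are products of commutators. It follows that $P$ is a directed union of aspherical complexes, and so it is aspherical.

Finally, present $G_x$ with generators $p,q,t$ and the chosen relators of the active blocks of the form $(1,n,w)$. The cover of this presentation complex corresponding to $N_x$ contains the Cayley tree of $Q$, and collapsing that tree gives $P$. Hence the presentation complex is aspherical.
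\end{proof}

\section{Embeddings that shift the scales}\label{sec:embed}

\begin{theorem}\label{thm:embed-body}
Fix a pattern. Let $x$ and $y$ be sequences of natural numbers with $\sup_n(y_n-x_n)<\infty$. Then there is a bi-Lipschitz embedding $G_x\to G_y$.
\end{theorem}

If $y_n\leq x_n+C$ for all $n$, with $C\geq1$ an integer, we can pass through the sequences $x,x+1,\dots,x+C-1,y$. So we assume for the rest of the section that
\[ y_n\leq x_n+1\qquad\text{for all } n. \]

\subsection{A colored map of the base}
Let $\eta\colon H\to\Z/2$ be given by (B3) for $I=\{(n,w):|w|<x_n\}$. Choose representatives of the left cosets of $H$ in $Q$. Define $h\colon Q\to\{0,1\}$ by $h(g_0k)=\eta(k)$, where $g_0$ is a representative and $k\in H$. Then $h(gk)\equiv h(g)+\eta(k)$ for all $g\in Q$ and $k\in H$. Therefore:
\begin{itemize}
\item if $(g,n,w)$ is $x$-active, then $h$ takes the value $h(g)$ on all its sites;
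\item otherwise, $h$ takes different values on the two sites of each of its pairs.
\end{itemize}
Define $f\colon Q\to Q$ by
\[ f(g)=\varphi(g)\,c^{-h(g)}. \]
For $g,g'\in Q$ we have
\begin{equation}\label{eq:f}
f(g)^{-1}f(g')=c^{h(g)}\varphi(g^{-1}g')\,c^{-h(g')}.
\end{equation}
This element lies in $\ker\chi$ if and only if $h(g)=h(g')$, and in that case it equals $\psi_{h(g)}(g^{-1}g')$.

\begin{lemma}\label{lem:f}
The map $f$ has the following properties.
\begin{enumerate}
\item For all $g,g'\in Q$, we have $\frac15d_Q(g,g')\leq d_Q(f(g),f(g'))\leq7\,d_Q(g,g')$.
\item It maps the sites of each $x$-active block, in order, to the sites of a $y$-active block.
\item Every block that has a whole pair in $f(Q)$ arises from an $x$-active block as in (2).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f(g)=f(g')$, then $h(g)=h(g')$ and $\psi_{h(g)}(g^{-1}g')=1$. So $f$ is injective. If $d=d_Q(g,g')\geq1$, then~\eqref{eq:f} gives
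\[ \max\{1,d-4\}\leq d_Q(f(g),f(g'))\leq3d+4, \]
which implies the stated bounds.

(2) Let $(g,n,w)$ be $x$-active and put $\varepsilon=h(g)$. For each $j$,
\[ f(gb_{n,w,j})=\varphi(g)c^{-\varepsilon}\cdot c^{\varepsilon}\varphi(b_{n,w,j})c^{-\varepsilon}=f(g)\,b_{n,\varepsilon w,j}. \]
The block $(f(g),n,\varepsilon w)$ is $y$-active, since $|\varepsilon w|\geq x_n+1\geq y_n$.

(3) Suppose that the $i$-th pair of $(g',n,w')$ is $f(g_1),f(g_2)$. Then $f(g_1)^{-1}f(g_2)$ is a difference of type $(n,w')$, and it lies in $\ker\chi$. Hence $h(g_1)$ and $h(g_2)$ have a common value $\varepsilon$, and the difference equals $\psi_\varepsilon(g_1^{-1}g_2)$. By (B2), $w'=\varepsilon w$ for some $w$. As $\psi_\varepsilon$ is injective,
\[ g_1^{-1}g_2=b_{n,w,2i-1}^{-1}b_{n,w,2i}. \]
Thus $g_1,g_2$ is the $i$-th pair of the block $(g,n,w)$, where $g=g_1b_{n,w,2i-1}^{-1}$. Since $h(g_1)=h(g_2)$, this block is $x$-active and $h(g)=\varepsilon$. By (2), its image is the block $(f(g),n,w')$. That block has the same $i$-th pair as $(g',n,w')$, so $f(g)=g'$.
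\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed-body}}

\begin{proof}
By Lemma~\ref{lem:f}(2), the assignment $t_g\mapsto t_{f(g)}$ defines a homomorphism $f_*\colon N_x\to N_y$. In the other direction, send $t_{f(g)}$ to $t_g$, and send every lamp outside $f(Q)$ to $1$. If a $y$-active block has a whole pair in $f(Q)$, then by Lemma~\ref{lem:f}(3) its relators go to the relators of an $x$-active block. The relators of all other blocks are killed, by Remark~\ref{rem:pairs}. We obtain a homomorphism $r\colon N_y\to N_x$ with $r\circ f_*=\mathrm{id}$.

Define $\Phi\colon G_x\to G_y$ by $\Phi(\nu g)=f_*(\nu)f(g)$. We compare distances using~\eqref{eq:distance}. Applying $f_*$ to an expression for $\nu^{-1}\nu'$ and using Lemma~\ref{lem:f}(1) gives
\[ d(\Phi(\nu g),\Phi(\nu'g'))\leq7\,d(\nu g,\nu'g'). \]

Conversely, take an expression for $f_*(\nu^{-1}\nu')$ that realizes the distance on the left. Delete the lamps outside $f(Q)$. By the triangle inequality, this does not increase the quantity in~\eqref{eq:distance}. Now replace each remaining lamp $t_{f(g_i)}$ by $t_{g_i}$, and replace the endpoints $f(g),f(g')$ by $g,g'$. This multiplies the quantity by at most $5$. The resulting word represents $r(f_*(\nu^{-1}\nu'))=\nu^{-1}\nu'$. Hence
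\[ d(\nu g,\nu'g')\leq5\,d(\Phi(\nu g),\Phi(\nu'g')).\qedhere \]
\end{proof}

\section{Graphs that obstruct embeddings}\label{sec:obstruct}

\begin{theorem}\label{thm:obstruct-body}
There is a pattern such that, for all $x,y\in\Omega$, if $G_x\preceq G_y$ then $\sup_n(y_n-x_n)<\infty$.
\end{theorem}

\subsection{The graphs inside the groups}

\begin{lemma}\label{lem:graph}
Fix a pattern, $x\in\Omega$ and $n\geq1$, and put $s=3^{x_n}m_n$. Let $\Theta$ be a component of $\Theta_n$ with a base vertex $o$. There is a map $v\mapsto z_v$ from the vertices of $\Theta$ to $G_x$ such that $z_o=1$ and
\[ \bigl(d_\Theta(u,v)-1\bigr)s\ \leq\ d(z_u,z_v)\ \leq\ 132\,s\,d_\Theta(u,v). \]
\end{lemma}

\begin{proof}
Let $w$ consist of $x_n$ zeros, and let $B$ be the active block $(1,n,w)$. Let $z_v\in N_x$ be the label, with respect to $B$, of a path from $o$ to $v$. It does not depend on the path. By (B4), each lamp of $B$ has length at most $33s$ in $G_x$. So each edge label has length at most $132s$, which gives the upper bound.

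For the lower bound, take any expression for $z_u^{-1}z_v$ as a word in the lamps. Let $E_0$ be the set of edges of $\Theta_n$ whose pair in $B$ contains a site that occurs in this word. Let $W$ be the set of vertices that can be reached from $u$ along edges of $E_0$. We claim that $v\in W$.

Choose $\alpha,\beta$ in a group of $\V$ with $\kappa=[\alpha,\beta]\neq1$. Send the two lamps of an edge to $(\alpha,\beta)$ if the edge leaves $W$, and to $(\beta,\alpha)$ if it enters $W$. Send all other lamps to $1$. The relators of $B$ are killed, because a closed path leaves and enters $W$ equally often. Every other block shares at most one site with $B$, so its relators are killed by Remark~\ref{rem:pairs}. We obtain a homomorphism defined on $N_x$. No edge of $E_0$ leaves or enters $W$, so our word maps to $1$. If $v\notin W$, then $z_u^{-1}z_v$ would map to $\kappa$. This proves the claim.

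It follows that $|E_0|\geq d_\Theta(u,v)$, so the word involves at least $d_\Theta(u,v)$ distinct sites of $B$. By (B4), these are pairwise more than $s$ apart. The lower bound now follows from~\eqref{eq:distance}.
\end{proof}

\subsection{The choice of the pattern}
We use a consequence of Erd\H{o}s's probabilistic construction~\cite{Erd59}, see \cite[Section~15.3]{Mat02}. For each $n\geq1$ and all sufficiently large $M$, there is a simple graph $(V,E)$ with no cycle of length at most $2n+1$ such that
\[ |V|=M,\qquad |E|\geq\tfrac19M^{1+1/(2n)}. \]

Suppose that $m_l$ and $\Theta_l$ have been chosen for $l<n$. Take such a graph, with $M$ to be specified. Let $m_n$ be the least positive multiple of $3$ such that
\[ 2^{m_n/3}>2n(M^2+nM)\qquad\text{and, if } n>1,\qquad m_n\geq3^{n-1}m_{n-1}. \]
With $n$ and the earlier choices fixed, $m_n=O(\log M)$ as $M\to\infty$.

Call a subset $S\subseteq E$ \emph{visible} if there are $y\in\Omega$, a real number $\theta$, and a map $\lambda$ from $V$ to the ball of radius $3^nm_n$ about $1$ in $G_{y^{<n}}$, such that
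\[ S=\{\,uv\in E: d(\lambda(u),\lambda(v))\leq\theta\,\}. \]
The groups $G_{y^{<n}}$ are already determined, and there are at most $n!$ of them. Each ball in question has at most $7^{3^nm_n}$ elements. For fixed $y$ and $\lambda$, varying $\theta$ produces at most $|E|+1\leq M^2$ subsets. So the number of visible subsets is at most
\[ n!\cdot M^2\cdot7^{3^nm_nM}=2^{O(M\log M)}. \]
For large $M$ this is less than $2^{|E|}$. Fix such an $M$, denote the graph by $(V_n,E_n)$, and fix a subset $S_n\subseteq E_n$ that is not visible.

For $1\leq k\leq n$, let $\Theta_{n,k}$ be obtained from a copy of $(V_n,S_n)$ by adding a vertex $o$ and joining it to each vertex of $V_n$ by a new path of length $k$. Put
\[ \Theta_n=\Theta_{n,1}\sqcup\dots\sqcup\Theta_{n,n}. \]
This graph has at most $n(M^2+nM)$ edges, so the recursion produces a pattern.

In $\Theta_{n,k}$, each vertex of $V_n$ is at distance $k$ from $o$. The endpoints of an edge of $S_n$ are at distance $1$. The endpoints of an edge of $E_n\smallsetminus S_n$ are at distance $2k$, since a path between them in $(V_n,S_n)$ has length at least $2n+1$.

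\subsection{Proof of Theorem~\ref{thm:obstruct-body}}

\begin{proof}
Use the pattern just constructed, and let $\Phi\colon G_x\to G_y$ be a quasi-isometric embedding. We may assume that $\Phi(1)=1$ and that, for some integer $K\geq1$,
\begin{equation}\label{eq:qi}
K^{-1}d(\gamma,\gamma')-K\leq d(\Phi\gamma,\Phi\gamma')\leq K\,d(\gamma,\gamma')+K
\end{equation}
for all $\gamma,\gamma'$. Put $k=135K^2$. We show that
\[ 3^{y_n-x_n}<532Kk\qquad\text{for all } n\geq k, \]
which proves the theorem.

Suppose that this fails for some $n\geq k$. Put $s=3^{x_n}m_n$ and $\rho=3^{y_n}m_n$, so that $\rho\geq532Kks$. Apply Lemma~\ref{lem:graph} to $\Theta_{n,k}$. For $v\in V_n$,
\[ |\Phi(z_v)|\leq132Kks+K\leq133Kks\leq\rho/4. \]
We also have $\rho\leq3^nm_n\leq m_l$ for all $l>n$. By Lemma~\ref{lem:local}, the points $\Phi(z_v)$ lift to points $\lambda(v)$ in the ball of radius $\rho/4\leq3^nm_n$ in $G_{y^{<n}}$, with the same mutual distances.

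If $uv\in S_n$, then
\[ d(\lambda(u),\lambda(v))\leq132Ks+K\leq133Ks. \]
If $uv\in E_n\smallsetminus S_n$, then
\[ d(\lambda(u),\lambda(v))\geq K^{-1}(2k-1)s-K\geq135Ks-K\geq134Ks. \]
So $S_n$ is visible, with $\theta=133Ks$. This contradicts the choice of $S_n$.
\end{proof}

\section{\texorpdfstring{$K_\sigma$}{K-sigma} quasi-orders}\label{sec:orders}

Neither argument in this section is new. The first is the one used for quasi-isometry in~\cite{Tho08}, and the second follows~\cite{LR05,Ros05}.

\begin{lemma}\label{lem:Ksigma}
The relation $\preceq$ is a $K_\sigma$ subset of $\calG\times\calG$.
\end{lemma}

\begin{proof}
Fix $K$. By K\H{o}nig's lemma, there is a map $G\to H$ satisfying~\eqref{eq:qi} if and only if each ball about $1$ in $G$ admits such a map sending $1$ to $1$. For a given radius, this condition depends only on finite labeled balls in $G$ and $H$. So the set of pairs $(G,H)$ admitting a map that satisfies~\eqref{eq:qi} is closed in each compact space $\calG_k\times\calG_l$. Now take the union over $K$, $k$ and $l$.
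\end{proof}

\begin{theorem}\label{thm:order-body}
For every $K_\sigma$ quasi-order $R$ on a Polish space $Z$ there is a Borel map $x\colon Z\to\Omega$ such that $z\mathrel{R}z'$ if and only if $\sup_n\bigl(x_n(z')-x_n(z)\bigr)<\infty$.
\end{theorem}

\begin{proof}
A composition of compact relations is compact. So we can write $R$ as an increasing union of compact sets $R_k$, $k\in\N$, with $R_k\circ R_k\subseteq R_{k+1}$. Let $(U_i)$ be a countable base of $Z$, and put
\[ \ell_i(z)=\min\{\,k: u\mathrel{R_k}z\text{ for some }u\in U_i\,\}\in\N\cup\{\infty\}. \]
The set $\{\ell_i\leq k\}$ is a projection of the $\sigma$-compact set $R_k\cap(U_i\times Z)$, so $\ell_i$ is Borel. Choose a sequence $i(n)$ that takes every value infinitely often, and define
\[ x_n(z)=\min\{n,\ \ell_{i(n)}(z)\}. \]

If $z\mathrel{R_C}z'$, then $\ell_i(z')\leq\max\{\ell_i(z),C\}+1$ for all $i$. Hence $x_n(z')\leq x_n(z)+C+1$ for all $n$.

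Suppose instead that $(z,z')\notin R$, and choose $k_0$ with $z\mathrel{R_{k_0}}z$. For each $k$, the compact set $\{u:u\mathrel{R_k}z'\}$ does not contain $z$, so it is disjoint from some $U_i$ containing $z$. For $n>k$ with $i(n)=i$, we have $x_n(z)\leq k_0$ and $x_n(z')>k$. As $k$ is arbitrary, the differences $x_n(z')-x_n(z)$ are not bounded above.
\end{proof}

\end{document}
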